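# A fusion rule that adds one to the index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asaeda and Grossman constructed a subfactor AH+1 of index $(7+\sqrt{17})/2$, and a noncommuting quadrilateral, by computing with the Asaeda–Haagerup connection. We show that their construction follows from one fusion rule, for subfactors of any index greater than 3 and any depth, and we prove a converse. We then study all subfactors of index greater than 4 whose principal graphs agree with those of the Haagerup subfactor through depth 5. Up to duality, every one of them except the Haagerup subfactor arises from this construction. Exactly four have index below $(9+\sqrt{17})/2$.

## 1. Introduction

Let $\kappa:P\hookrightarrow M$ be the Asaeda–Haagerup subfactor AH, of index $(5+\sqrt{17})/2$ [AH], and let $\alpha$ be its nontrivial invertible sector. The main theorem of [AG] says that $1+\bar\kappa\alpha\kappa$ carries a unique Q-system. This gives the subfactor AH+1 and a noncommuting, cocommuting quadrilateral with upper sides AH.

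### Previous results

Grossman and Izumi [GI] developed the structure theory of such quadrilaterals and constructed one from the Haagerup subfactor. A larger connection computation produced AH+2 [GS, G]. The Morita class of AH was determined in [GIS], and further quadrilaterals were found in the extended Haagerup Morita class [GMPPS]. These existence proofs treat one Morita class at a time.

Both the Haagerup subfactor and AH+1 are 3-supertransitive with annular multiplicities $*10$. Equivalently, their first five relative commutants have dimensions
$$1,\ 2,\ 5,\ 15,\ 52. \tag{H}$$
Jones [J] determined the possible principal graphs of such subfactors through depth 5. Morrison [M] characterized the Haagerup subfactor among them under an additional hypothesis at depth 6. Those of index at most $5.25$ are covered by [AMP]. Izumi [I] characterized several multiply transitive group-subgroup subfactors by their entire principal graphs.

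### New results

An **extension pair** is a subfactor $\kappa:P\hookrightarrow M$ of finite index $t>3$, together with an automorphism $\alpha$ of $M$, such that as sectors
$$\kappa\bar\kappa=1+\rho,\qquad \alpha^2=1,\qquad \rho\alpha\rho=\alpha\rho\alpha+\eta,$$
with $\rho$ and $\eta$ irreducible. We assume neither finite depth nor that $\alpha$ lies in the category generated by $\rho$.

A subfactor $\iota:N\hookrightarrow P$ **has a spur** if its graph of $P$-$P$ and $P$-$N$ bimodules begins as follows. It is a chain $1,\iota,\sigma,\iota_3$ through depth 3. There are exactly two vertices $\pi,\tau$ at depth 4, all these edges are simple, and $\pi$ has no neighbour at depth 5.

**Theorem A.**

1. For every extension pair, $1+\bar\kappa\alpha\kappa$ carries a Q-system, unique up to equivalence. The resulting subfactor $N\subset P$ has index $t+1$, has a spur, and satisfies $\pi\prec\pi^2$. After an inner perturbation, $\alpha$ fixes $N$ pointwise. Then $N\subset P,\alpha(P)\subset M$ is an irreducible, noncommuting, cocommuting quadrilateral with Galois group $\mathbb Z/2$.
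2. Conversely, every subfactor of index greater than 4 that has a spur and satisfies $\pi\prec\pi^2$ arises in this way.

AH is an extension pair by the fusion rule recorded in [AG, §3]. So part 1 contains the construction of [AG], and it uses no connection data.

**Theorem B.** Let $N\subset P$ have finite index $n>4$ and satisfy (H). After possibly passing to the dual subfactor, one of the following holds.

- **(a)** It has the standard invariant of the Haagerup subfactor.
- **(b)** It arises from an extension pair in which $P\subset M$ is 5-supertransitive. Either it has the standard invariant of AH+1, or $n\ge(9+\sqrt{17})/2$.
- **(c)** It arises from an extension pair, $n$ is an integer, and it has the standard invariant of the fixed point subfactor $\mathcal R^G\subset\mathcal R^{G_1}$. Here $G$ is a 5-transitive group of degree $n$ with point stabilizer $G_1$. Thus $G$ is $S_n$, $A_n$ with $n\ge7$, $M_{12}$ or $M_{24}$.

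All the named examples satisfy (H). For the groups, this is because the numbers in (H) are the Bell numbers.

**Corollary C.** Up to duality, exactly four standard invariants satisfy (H) with $4<n<(9+\sqrt{17})/2\approx6.56$. They are Haagerup, $S_4\subset S_5$, AH+1 and $S_5\subset S_6$.

We do not decide whether (b) has members other than AH+1. Case (c) uses the classification of finite simple groups, through the list of 5-transitive groups.

Theorem A is an analogue of Witt's construction of transitive extensions of permutation groups. Its diagram calculation is in the spirit of [MPS]. The converse follows Izumi's strategy [I, §2.5] of recovering the smaller subfactor as an intermediate subfactor.

## 2. Conventions and quoted results

After tensoring with $B(\ell^2)$, we may assume that all factors are properly infinite. We use sector notation, and identify a morphism $\lambda:P\to M$ with the $M$-$P$ bimodule $M_\lambda$.

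We write $d_\lambda$ for the dimension, $\langle\lambda,\mu\rangle=\dim\operatorname{Hom}(\lambda,\mu)$, and $\lambda\prec\mu$ for containment. Frobenius reciprocity is used freely. The spherical trace is normalized by $\operatorname{Tr}(1_\lambda)=d_\lambda$. The projection onto the $\lambda$-isotypic part of an object is $p_\lambda$.

**(Q)** [L; GI, Lemma 3.5 and the remark after it]. Q-systems over $P$ up to equivalence correspond to subfactors of $P$ up to inner conjugacy. Let $\sigma\neq1$ be irreducible and symmetrically self-dual, with cup $c:1\to\sigma^2$ satisfying $c^*c=d_\sigma$. Then $1+\sigma$ carries a Q-system if there is $v:\sigma\to\sigma^2$ with $v^*v=d_\sigma-1$ and
$$(v\otimes1)c=(1\otimes v)c,\qquad c\otimes1+(v\otimes1)v=1\otimes c+(1\otimes v)v.$$
If $\langle\sigma^2,\sigma\rangle=1$, there is at most one Q-system on $1+\sigma$ up to equivalence.

**(Int)** [ILP, Corollary 3.10; I, §2.4]. Let $\Lambda$ be the set of irreducible summands of the canonical endomorphism of an irreducible subfactor. Let $\Lambda_1\subset\Lambda$ be nonempty and self-conjugate. Suppose it contains every element of $\Lambda$ that occurs in a product of two elements of $\Lambda_1$. Then the $\Lambda_1$-part of the canonical endomorphism is the canonical endomorphism of an intermediate subfactor.

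**(Small)** [AH; JMS]. At indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$, the only irreducible standard invariants other than Temperley–Lieb are, up to duality, Haagerup and AH respectively. Just one even part of AH has a nontrivial invertible object, and that object is unique.

Throughout,
$$d>2,\qquad t=d+1,\qquad n=d+2.$$

## 3. Proof of Theorem A(1)

Here $d=d_\rho$. Put $\rho'=\alpha\rho\alpha$, $\nu=\rho\alpha\kappa$ and $\sigma=\bar\kappa\alpha\kappa$. Write $\bar\kappa\kappa=1+\pi$. Then $\pi$ is irreducible of dimension $d$.

### Step 1: fusion rules

We have $d_\eta=d^2-d>d$. Since $\rho\alpha\rho$ has no invertible summand,
$$\langle\rho,\rho'\rangle=\langle\rho\alpha\rho,\alpha\rangle=0.$$
If $\alpha\rho=\rho$, conjugation gives $\rho\alpha=\rho$, and hence $\rho'=\rho$. It follows that $\rho,\rho',\alpha\rho,\rho\alpha$ are distinct. Therefore
$$\langle\sigma,\sigma\rangle=\langle\alpha+\rho\alpha,\ \alpha+\alpha\rho\rangle=1.\tag{1}$$

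From $\nu\bar\kappa=\rho\alpha+\rho'+\eta$ we get $\langle\nu,\nu\rangle=\langle\nu,\alpha\nu\rangle=1$. So $\nu$ is irreducible and $\alpha\nu=\nu$. Hence $\alpha\eta=\eta$. Since $\eta$ is self-conjugate, also $\eta\alpha=\eta$. Thus
$$\rho\rho'=\alpha\rho+\eta,\qquad \rho'\rho=\rho\alpha+\eta.\tag{2}$$

Now $\kappa\sigma=\alpha\kappa+\nu$ and $\sigma^2=\bar\kappa(1+\rho')\kappa$. Also $\alpha\kappa\ne\kappa$, since $\alpha\not\prec1+\rho$. So
$$\langle\sigma^2,\sigma\rangle=\langle\alpha\kappa\sigma,\kappa\sigma\rangle=\langle\kappa+\nu,\ \alpha\kappa+\nu\rangle=1,\tag{3}$$
$$\langle\sigma^2,\sigma^2\rangle=\langle1+\rho+\rho'+\rho\rho',\ 1+\rho+\rho'+\rho'\rho\rangle=4.\tag{4}$$
Consequently
$$\sigma^2=1+\pi+\sigma+\tau$$
with $\tau$ irreducible. The four summands have distinct dimensions $1,d,t,t(d-1)$, so each is self-conjugate.

### Step 2: a rotation-invariant projection

Fix a representative of $\nu$, and perturb $\alpha$ so that $\alpha\circ\nu=\nu$. The unitary implementing $\alpha^2$ then commutes with $\nu(P)$, so $\alpha^2=\mathrm{id}$. We may therefore take the cups and caps of $\alpha$ to be identity operators. This makes $\sigma=\bar\kappa\alpha\kappa$ symmetrically self-dual, so $\sigma$-strings are unoriented.

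Let $\mathcal F$ be rotation by $90^\circ$ on $\operatorname{End}(\sigma^2)$. It is unitary for the trace inner product, and $\mathcal F(x)^*=\mathcal F^{-1}(x^*)$. Since $\mathcal F^2(p_\lambda)=p_{\bar\lambda}$, we have $\mathcal F^2=\mathrm{id}$. Put $E=\mathcal F(1)=tp_1$.

Let $f=p_1+p_\pi$. This is the Jones projection on the middle $\kappa\bar\kappa$ in
$$\sigma^2=\bar\kappa\alpha(\kappa\bar\kappa)\alpha\kappa.$$
As a diagram with four $\sigma$-legs, $\sqrt t\,f$ has one $\kappa$-arc joining each pair of adjacent legs. Its four $\alpha$-strings meet in the identity operator $\mathrm{id}\to\alpha^4$. This diagram is rotation invariant, so
$$\mathcal F(f)=f.$$

### Step 3: three moments

Choose $v:\sigma\to\sigma^2$ with $v^*v=d$. Put $I=vv^*=dp_\sigma$ and $H=\mathcal F(I)$. Then $H$ is self-adjoint. Unitarity of $\mathcal F$ gives
$$\operatorname{Tr}(HE)=\operatorname{Tr}I=td,\qquad \operatorname{Tr}(Hf)=\operatorname{Tr}(If)=0,\qquad \operatorname{Tr}H=\operatorname{Tr}(IE)=0.$$
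Hence, for some real $y$,
$$H=d\,p_1-p_\pi-(d-1)y\,p_\sigma+y\,p_\tau.$$
Next,
$$td^2=\operatorname{Tr}I^2=\operatorname{Tr}H^2=td+td(d-1)y^2,$$
so $y^2=1$. It follows that
$$\operatorname{Tr}H^3=td(d-1)\bigl(1-(d-2)y\bigr).\tag{5}$$

We compute this trace in a second way. The diagram $H$ consists of $v$ and $v^*$ side by side, joined by one string. So $\operatorname{Tr}H^3$ is a triangular prism, and it equals $\|\Delta\|^2$. Here $\Delta\in\operatorname{Hom}(1,\sigma^3)$ is the triangle formed from three copies of $v$ with their input legs pointing outwards.

By (3), $\operatorname{Hom}(1,\sigma^3)$ is spanned by the vector $\hat v$ obtained by bending $v$, and $\|\hat v\|^2=td$. Both $\hat v^*\Delta$ and $\operatorname{Tr}(HI)=-td(d-1)y$ are tetrahedra. In both, every vertex carries a vector of norm $\sqrt{td}$ in this one-dimensional space. So they have the same absolute value, and
$$\operatorname{Tr}H^3=\frac{|\hat v^*\Delta|^2}{td}=td(d-1)^2.\tag{6}$$
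Since $d>2$, equations (5) and (6) force $y=-1$. Comparing eigenvalues, we obtain
$$I+E=H+1.\tag{7}$$

The vector $\Delta$ is rotation invariant by construction and nonzero by (6). So $\hat v$ is rotation invariant. Multiply $v$ by a phase so that bending $v^*$ also gives $\hat v$. This changes neither $I$ nor $H$.

Rotation invariance is now the first equation in (Q), and (7) with one leg bent is the second. Thus $1+\sigma$ carries a Q-system. It is unique by (3) and (Q).

### Step 4: the quadrilateral

Let $\iota:N\hookrightarrow P$ satisfy $\iota\bar\iota=1+\sigma$. Then
$$\langle\kappa\iota,\kappa\iota\rangle=\langle1+\pi,1+\sigma\rangle=1,\qquad \langle\alpha\kappa\iota,\kappa\iota\rangle=\langle\sigma,1+\sigma\rangle=1.\tag{8}$$
So $N\subset M$ is irreducible, and we can perturb $\alpha$ to fix $N$ pointwise. Irreducibility again gives $\alpha^2=\mathrm{id}$.

Put $Q=\alpha(P)$. The canonical endomorphisms of $P\subset M$ and $Q\subset M$ are $1+\rho$ and $1+\rho'$. Since $\rho\ne\rho'$, we have $P\neq Q$. All four sides are 2-supertransitive, so they have no proper intermediate subfactors. Hence $P\vee Q=M$ and $P\cap Q=N$.

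In the dual quadrilateral, the inequivalent irreducible bimodules $\rho$ and $\rho'$ are orthogonal. So the quadrilateral cocommutes. It does not commute, because a commuting square satisfies $[Q:N]\le[M:P]$.

The Galois group consists of the invertible summands of
$$\kappa\iota\bar\iota\bar\kappa=1+\alpha+\rho+\rho'+\alpha\rho+\rho\alpha+\eta,$$
so it is $\mathbb Z/2$.

Finally, (8) gives $\sigma\iota=\bar\kappa\kappa\iota=\iota+\pi\iota$. By (3), $\langle\sigma\iota,\sigma\iota\rangle=2$, so $\iota_3:=\pi\iota$ is irreducible. Together with the decomposition of $\sigma^2$, this says that $N\subset P$ has a spur. The Temperley–Lieb fusion rules for $P\subset M$ give $\pi\prec\pi^2$. ∎

**Remark.** Irreducibility of $\eta$ cannot be weakened to having two summands. Take $\omega\in H^3(A_5,\mathbb T)$ of order 5. It restricts trivially to $A_4$ and to the normalizer $S_3$ of $\mathbb Z/3\subset A_4$. In $\mathrm{Vec}_{A_5}^\omega$, let $\kappa$ be $\mathbb C[A_4]$ as a $\mathbb C[\mathbb Z/3]$-$\mathbb C[A_4]$ bimodule. Let $\alpha$ be an invertible $\mathbb C[\mathbb Z/3]$-bimodule supported on $S_3\setminus(\mathbb Z/3)$.

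Then $t=4$, $\alpha^2=1$, and counting double cosets gives $\rho\alpha\rho=\rho'+\eta_1+\eta_2$. A Q-system on $1+\sigma$ would give one on $\bigoplus_{g\in A_5}g$, and so would trivialize $\omega$.

## 4. Proof of Theorem A(2)

Let $N\subset P$ have a spur and index $n=d+2>4$. Put $\theta=\iota\bar\iota=1+\sigma$ and $\delta=\sqrt n$. The graph gives
$$\sigma\iota=\iota+\iota_3,\qquad \pi\iota=\iota_3,\qquad \iota_3\bar\iota=\sigma+\pi+\tau.$$
Thus $d_\sigma=t$, $d_{\iota_3}=\delta d$, $d_\pi=d$ and $d_\tau=d^2-1$. In particular $\pi$ and $\tau$ are self-conjugate. Multiplying the first two equations by $\bar\iota$ gives
$$\sigma^2=1+\sigma+\pi+\tau,\qquad \pi\sigma=\sigma+\tau.\tag{9}$$
Multiply the last equation by $\iota$ and use $\sigma\iota=(1+\pi)\iota$. This gives
$$\pi^2\iota=\iota+\tau\iota.\tag{10}$$
By (9), $\langle\pi^2,\sigma\rangle=0$. By (10), $\langle\pi^2,\sigma+\pi+\tau\rangle=\langle\pi^2\iota,\iota_3\rangle=1$. Therefore
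$$\langle\pi^2,\pi\rangle+\langle\pi^2,\tau\rangle=1.\tag{11}$$

Now assume $\pi\prec\pi^2$. Apply (Int) to $\sigma(P)\subset P$ with $\Lambda_1=\{1,\pi\}$. We obtain a factor $M$ and morphisms $\kappa,\lambda:P\to M$ with
$$\sigma=\bar\kappa\lambda,\qquad \bar\kappa\kappa=1+\pi.$$
The sector $\bar\lambda\lambda\prec\sigma^2$ contains $1$ and has dimension $t$, so it also equals $1+\pi$. By (11) and (Q), the two Q-systems on $1+\pi$ are equivalent. So $\bar\lambda(M)$ and $\bar\kappa(M)$ are inner conjugate, and $\lambda=\alpha\kappa$ for an automorphism $\alpha$ of $M$.

Write $\kappa\bar\kappa=1+\rho$, with $\rho$ irreducible of dimension $d$, and put $\nu=\rho\alpha\kappa$. The computation (8) shows that $\alpha\kappa\iota=\kappa\iota$. Hence $\kappa\theta=\kappa+\alpha\kappa+\nu$ is fixed by $\alpha$, which means
$$\alpha\kappa\sigma=\alpha^2\kappa+\alpha\nu=\kappa+\nu.$$
So $1=\langle\sigma^2,\sigma\rangle=\langle\kappa+\nu,\alpha\kappa+\nu\rangle$, and $\nu$ is irreducible. Comparing dimensions gives $\alpha\nu=\nu$ and $\alpha^2\kappa=\kappa$. Thus $\alpha^2\prec1+\rho$, so $\alpha^2=1$.

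Irreducibility of $\sigma$ and the computation (1) give $\rho\alpha\ne\alpha\rho$. As before, $\rho$, $\rho'=\alpha\rho\alpha$, $\alpha\rho$ and $\rho\alpha$ are distinct. Since $\nu\bar\kappa=\rho\alpha+\rho\alpha\rho$ is fixed by $\alpha$, we can write $\rho\alpha\rho=\rho'+\eta$ with $\alpha\eta=\eta=\bar\eta\neq0$.

So (2) holds, and the computation (4) gives $4\ge3+\langle\eta,\eta\rangle$. Hence $\eta$ is irreducible and we have an extension pair. By uniqueness of the Q-system on $1+\sigma$, this pair produces $N\subset P$. ∎

## 5. Proof of Theorem B

By Ocneanu's triple point obstruction and [J, Theorem 5.1.11], a subfactor of index greater than 4 satisfying (H) has, up to duality, the same graphs as the Haagerup subfactor through depth 5. Explicitly, it has a spur, and
$$A:=\bar\iota\iota=1+\xi,\qquad \bar\iota\iota_3=\xi+\xi_++\xi_-,$$
$$\iota\xi_\pm=\iota_3+x_\pm,\qquad \tau\iota=\iota_3+x_++x_-.$$
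Here $\xi_\pm$ are distinct irreducibles at depth 4, and $x_\pm$ are distinct irreducibles at depth 5.

Put $a_\pm=d_{\xi_\pm}$ and $b_\pm=a_\pm-d$. Then
$$d_{x_\pm}=\delta b_\pm>0,\qquad a_++a_-=d^2+d-1,\qquad b_++b_-=d^2-d-1.$$

The sectors $\xi_\pm$ are self-conjugate. Indeed, the orthogonal complement of Temperley–Lieb in $\operatorname{End}(\theta^2)$ is spanned by $d_\tau p_\pi-d_\pi p_\tau$, which is fixed by rotation through $180^\circ$. Its one-click rotation is therefore also fixed, and it is a nonzero multiple of $a_-p_{\xi_+}-a_+p_{\xi_-}$.

By (10), (11) and $d_\tau=d^2-1$, there are three possibilities:

- **(a)** $\pi^2=1+\tau$.
- **(b)** $\pi^2=1+\pi+\pi_2$, with $\pi_2$ irreducible and $\pi_2\iota=x_++x_-$.
- **(c)** $\pi^2=1+\pi+\pi_++\pi_-$, with $\pi_\pm\iota=x_\pm$.

We show that each gives the corresponding case of the theorem.

### 5.1 Case (a)

Choose isometries $j:\pi\iota\to\theta\iota$ and $k:\bar\iota\pi\to\bar\iota\theta$. Their ranges are $\iota_3$ and $\bar\iota_3$. Choose a partial isometry $u:\pi^2\to\theta^2$ identifying the two copies of $\tau$. Define isometries
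$$J=(j\otimes1_A)(1_\pi\otimes j):\pi^2\iota\to\theta^2\iota,\qquad K=(1_A\otimes k)(k\otimes1_\pi):\bar\iota\pi^2\to\bar\iota\theta^2,$$
and partial isometries
$$S=(1_{\bar\iota}\otimes j)(k^*\otimes1_\iota)\in\operatorname{End}(A^2),$$
$$T=J(u^*\otimes1_\iota)\in\operatorname{End}(\theta^2\iota),\qquad T'=K(1_{\bar\iota}\otimes u^*)\in\operatorname{End}(\bar\iota\theta^2).$$

Since $S(k\otimes1_\iota)=1_{\bar\iota}\otimes j$, we have
$$(1_A\otimes S)(K\otimes1_\iota)=k\otimes j,\qquad (S\otimes1_A)(k\otimes j)=1_{\bar\iota}\otimes J.$$
This gives the following identity in $\operatorname{End}(A^3)$:
$$1_{\bar\iota}\otimes T=(S\otimes1_A)(1_A\otimes S)(T'\otimes1_\iota).\tag{12}$$

The operators $S,T,T'$ act on the multiplicity-one summands $\xi_\pm$, $x_\pm$, $\bar x_\pm$ by scalars $S_\pm,T_\pm,T'_\pm$ of modulus one.

**Lemma.** $|T_+-T_-|<|S_+-S_-|$.

*Proof.* The right partial trace of $j$ lies in $\operatorname{Hom}(\pi,\theta)=0$. Hence $\operatorname{Tr}S=\operatorname{Tr}T=0$.

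Let $V$ be $S$ or $T$, and put $p=V^*V$. The range of $p$ is a sum $y_0+y_++y_-$ of distinct irreducibles. It is $\xi+\xi_++\xi_-$ for $S$, and $\iota_3+x_++x_-$ for $T$. So $pV$ acts on these summands by scalars $V_0,V_+,V_-$, and
$$\sum_i d_{y_i}V_i=0,\qquad \sum_i d_{y_i}|V_i|^2=\operatorname{Tr}(pVV^*).$$
Eliminating $V_0$ gives
$$|d_{y_+}V_++d_{y_-}V_-|^2=d_{y_0}\bigl(\operatorname{Tr}(pVV^*)-d_{y_+}-d_{y_-}\bigr).\tag{13}$$

The right partial trace of $jj^*$ and the left partial trace of $kk^*$ both equal $(\delta d/t)p_\sigma$. So for $V=S$,
$$\operatorname{Tr}(pSS^*)=\operatorname{Tr}\bigl((kk^*\otimes1)(1\otimes jj^*)\bigr)=nd^2/t.$$

For $V=T$ we have $p=p_\tau\otimes1_\iota$. The projection $JJ^*-TT^*$ has range $\iota$, so it is orthogonal to $p$. The right partial trace of $JJ^*$ is $\delta d/t$ times a projection with range $\pi\sigma=\sigma+\tau$. Therefore
$$\operatorname{Tr}(pTT^*)=(\delta d/t)\,d_\tau=\delta d(d-1).$$

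Substituting in (13), we find
$$|a_+S_++a_-S_-|^2=1,\qquad |b_+T_++b_-T_-|^2=d.$$
With $\epsilon=a_+-a_-=b_+-b_-$, these equations say
$$a_+a_-|S_++S_-|^2=1-\epsilon^2,\qquad b_+b_-|T_++T_-|^2=d-\epsilon^2.$$
Since $0<b_\pm<a_\pm$ and $d>1$, we get $|T_++T_-|>|S_++S_-|$. The parallelogram law finishes the proof. ∎

Let $z$ be the central projection of $\operatorname{End}(A^3)$ onto the summands of depth 6. Put
$$q_1=z(p_{\xi_+}\otimes1_A)=z(p_{\bar x_+}\otimes1_\iota),\qquad q_2=z(1_A\otimes p_{\xi_+})=z(1_{\bar\iota}\otimes p_{x_+}).$$
The same formulas with minus signs give $z-q_1$ and $z-q_2$, because summands of lower depth contribute nothing at depth 6.

Write $V[q]=V_+q+V_-(z-q)$. Multiplying (12) by $z$ gives
$$T[q_2]=S[q_1]\,S[q_2]\,T'[q_1].$$
The two outer factors on the right are unitaries of $z\operatorname{End}(A^3)$ commuting with $q_1$. Taking the commutator with $q_1$, and then norms, gives
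$$|T_+-T_-|\,\|q_1q_2-q_2q_1\|=|S_+-S_-|\,\|q_1q_2-q_2q_1\|.$$
By the lemma, $q_1$ and $q_2$ commute. Hence $T[q_2]S[q_2]^*=S[q_1]T'[q_1]$. The lemma also gives $T_+\bar S_+\ne T_-\bar S_-$, so $q_2$ is a linear combination of $q_1$ and $z$. Thus
$$q_2\in\{0,\ z,\ q_1,\ z-q_1\}.\tag{14}$$

The left partial trace of $p_{\bar x_\pm}$ and the right partial trace of $p_{x_\pm}$ both equal $(d_{x_\pm}/d_\tau)p_\tau$. So
$$\operatorname{Tr}\bigl((p_{\bar x_\mp}\otimes1_\iota)(1_{\bar\iota}\otimes p_{x_\pm})\bigr)=\frac{nb_+b_-}{d^2-1}>0.$$
Below depth 6, the two projections in this product have ranges $\xi_\mp$ and $\xi_\pm$, which are inequivalent. The product is therefore supported under $z$. So both $(z-q_1)q_2$ and $q_1(z-q_2)$ have this positive trace, and (14) forces $q_2=z-q_1$.

The two products are then $q_2$ and $z-q_2$. Their traces are $\delta d_{x_\pm}-a_\pm=tb_\pm-d$. Hence
$$\frac{nb_+b_-}{d^2-1}=tb_+-d=tb_--d.$$
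So $b_+=b_-=(d^2-d-1)/2$. Substituting and clearing denominators gives
$$d\,(d^2-d-3)(d^2+d-1)=0.$$
As $d>2$, we get $n=(5+\sqrt{13})/2$. By (Small), the standard invariant is that of the Haagerup subfactor.

### 5.2 Case (b)

Theorem A(2) gives an extension pair, and we use the notation of Section 3. Since $\pi^2$ has three distinct irreducible summands, $P\subset M$ is 4-supertransitive. The Temperley–Lieb fusion rules give
$$\rho^2=1+\rho+\rho_2,\qquad \rho\kappa=\kappa\pi=\kappa+\kappa_3,\qquad \rho_2\kappa=\kappa\pi_2=\kappa_3+\kappa_5.$$
Here $\rho_2$ and $\kappa_3$ are irreducible, and $d_{\kappa_5}=\sqrt t\,d(d-2)>0$.

By (2), $\langle\rho^2,\rho'^2\rangle=\langle\rho'\rho,\rho'\rho\rangle=2$, while $\rho'\not\prec\rho^2$ and $\rho\not\prec\rho'^2$. Hence $\alpha\rho_2\alpha=\rho_2$. Using this and $\nu=\alpha\nu$, we compute $\rho\nu$ in two ways:
$$\rho\nu=\rho^2\alpha\kappa=\alpha\kappa+\nu+\alpha\kappa_3+\alpha\kappa_5,$$
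$$\rho\nu=\rho\rho'\kappa=\alpha\kappa+\alpha\kappa_3+\eta\kappa.$$
So $\eta\kappa=\nu+\alpha\kappa_5$. Since $\alpha$ fixes $\eta$ and $\nu$, we get $\alpha\kappa_5=\kappa_5$. Now
$$2=\langle\pi_2\iota,\pi_2\iota\rangle=1+\langle\sigma\pi_2,\pi_2\rangle=1+\langle\alpha\kappa_3+\kappa_5,\ \kappa_3+\kappa_5\rangle.$$
Thus $\kappa_5$ is irreducible and distinct from $\kappa_3$. So $P\subset M$ is 5-supertransitive.

As an $N$-$N$ bimodule,
$$M=\bar\iota(1+\pi)\iota=1+2\xi+\xi_++\xi_-.$$
The two eigenspaces of $\alpha$ each have dimension $n(n-1)/2$, because $[M:M^\alpha]=2$. Each contains one copy of $\xi$, because $\alpha(P)\ne P$. After relabelling, $M^\alpha=1+\xi+\xi_+$. So $a_+=n(n-3)/2$ and $b_+=(d+1)(d-2)/2$.

By reciprocity we can write $x_+\bar\iota=\pi_2+\tau+\zeta$, with $\zeta$ possibly zero. Its dimension is
$$d_\zeta=nb_+-(d^2-d-1)-(d^2-1)=\tfrac12\,d\,(d^2-3d-2).$$
By (9), $\sigma+\bar\kappa_3\alpha\kappa=\pi\sigma=\sigma+\tau$. Hence
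$$(x_++x_-)\bar\iota=\pi_2+\pi_2\sigma=\pi_2+\tau+\bar\kappa_5\kappa,$$
and so $\zeta\prec\bar\kappa_5\kappa$.

If $\zeta\ne0$, then $\kappa_5\prec\kappa\zeta$, so $d_\zeta\ge d(d-2)$. This says $d^2-5d+2\ge0$, that is, $n\ge(9+\sqrt{17})/2$.

If $\zeta=0$, then $t=(5+\sqrt{17})/2$. Since $\alpha\rho_2\prec\kappa_5\bar\kappa$ and $\alpha\prec\alpha\rho_2\rho_2$, the sector $\alpha$ lies in the category generated by $\rho$. So that category is not Temperley–Lieb. By (Small), the extension pair is AH with its nontrivial invertible object. By uniqueness of the Q-system, $N\subset P$ has the standard invariant of AH+1.

### 5.3 Case (c)

Again Theorem A(2) gives an extension pair, with $\alpha|_N=\mathrm{id}$ and $\alpha^2=\mathrm{id}$. Regard $A={}_NP_N$ as an algebra with multiplication $m$ and unit $e$. Let $\mathcal C$ be the category of $N$-$N$ bimodules it generates.

**A crossing.** Let $D=P\oplus M$, a direct sum of algebras. Define embeddings $\ell,r:P\to D$ by
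$$\ell(x)=(x,x),\qquad r(x)=(x,\alpha(x)).$$
Consider the $P$-$P$ bimodule map
$$\mu:P\otimes_NP\to{}_\ell D_r,\qquad x\otimes y\mapsto\ell(x)r(y).$$
Both sides are $1+\sigma$, and both components of $\mu$ are nonzero. So $\mu$ is invertible, and it is a multiple of a unitary on each summand. Therefore
$$R=\mu^{-1}(\mathrm{id}\oplus\alpha)\mu$$
is a self-adjoint unitary in $\operatorname{End}(A^2)$. It satisfies $\mu R(x\otimes y)=r(x)\ell(y)$.

Put $R_1=R\otimes1$ and $R_2=1\otimes R$. Since $D$ is associative and unital,
$$R(m\otimes1)=(1\otimes m)R_1R_2,\qquad R(1\otimes m)=(m\otimes1)R_2R_1,\qquad R(e\otimes1)=1\otimes e.\tag{15}$$
The first coordinate of $D$ gives $mR=m$.

**The braid relation.** The map
$$\Psi:P\otimes_NP\otimes_NP\to{}_\ell D_\ell\otimes_P{}_\ell D_\ell,\qquad x\otimes y\otimes y'\mapsto\ell(x)r(y)\otimes r(y')$$
is an isomorphism of $P$-$N$ bimodules. As a $P$-$P$ bimodule, its target is
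$$(1+1+\pi)^2=5\cdot1+5\pi+\pi_++\pi_-.$$
These four irreducibles restrict to the distinct irreducibles $\iota,\iota_3,x_+,x_-$. So every $P$-$N$ endomorphism of the target is also right $P$-linear. This applies in particular to $\Psi R_2\Psi^{-1}$.

By the definition of $R$, for $w\in P$,
$$\Psi(1\otimes y\otimes y')\cdot w=\Psi\bigl(R_1R_2(y\otimes y'\otimes w)\bigr).$$
Right $P$-linearity of $\Psi R_2\Psi^{-1}$ therefore gives
$$R_2R_1R_2=R_1R_2R_1.\tag{16}$$

**The group.** By (15), its adjoints and (16), $R$ defines a unitary symmetry on the tensor $*$-subcategory of $\mathcal C$ generated by $m,e,R$. Complete this subcategory under direct sums and subobjects. It has conjugates and a simple unit, so by the Doplicher–Roberts theorem [DR] it is $\operatorname{Rep}(G_0)$ for a compact group $G_0$.

The generator $A$ is a commutative Q-system of dimension $n$, so it is the algebra $\mathbb C^n$. Thus $n\ge5$ is an integer and $G_0\le S_n$. The inclusion $\operatorname{Rep}(G_0)\to\mathcal C$ is dominant, so $\mathcal C$ is a fusion category.

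We use two structure theorems. By [BN], a dominant tensor functor between fusion categories is the free module functor of a connected commutative separable algebra $\Lambda$ in the centre of the source. By [D, §3], such an algebra in the centre of $\operatorname{Rep}(G_0)$ has the form
$$\Lambda=\operatorname{Ind}_G^{G_0}\mathbb C_\gamma[L],\qquad L\trianglelefteq G\le G_0,$$
where $\mathbb C_\gamma[L]$ is a twisted group algebra on which $G$ acts by automorphisms. Consequently, for every $i\geq0$,
$$\operatorname{Hom}_{\mathcal C}(A^i,1)\cong\operatorname{Hom}_G\bigl((\mathbb C^n)^{\otimes i},\mathbb C_\gamma[L]\bigr).$$

For $i=5$ the left side has dimension 52. So $G$ has at most 52 orbits on $\{1,\dots,n\}^5$. There are exactly 52 patterns of equalities among five coordinates, and all occur. Hence $G$ is 5-transitive.

For $i=1$ the left side has dimension 1. So $G_1$ fixes only the scalars in $\mathbb C_\gamma[L]$. A semisimple algebra with such an action is induced from the endomorphism algebra of an irreducible projective representation of a subgroup, so it has dimension at most $|G_1|$. Hence $[G:L]\ge n$.

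The 5-transitive groups are $S_n$ for $n\ge5$, $A_n$ for $n\ge7$, $M_{12}$ and $M_{24}$ [C]. In each of them, a nontrivial normal subgroup has index at most 2. So $L=1$, and $\mathcal C\simeq\operatorname{Rep}(G)$ with $A=\mathbb C^n$.

Every monoidal equivalence of unitary fusion categories is isomorphic to a unitary one [R], and the Q-system on $A=1+\xi$ is unique by (Q). So the standard invariant is that of $\mathcal R^G\subset\mathcal R^{G_1}$. This proves Theorem B, and Corollary C follows. ∎
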